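\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\sig}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\tet}{\theta}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\supp}{supp}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The structure theorem for tame minimal systems]
{A short proof of the structure theorem for tame minimal dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Glasner's structure theorem for a tame, metric,
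minimal action $(X,\Ga)$ of an arbitrary group. It yields the diagram
\[
X \overset{\eta}{\longleftarrow} \tilde X
\overset{\iota}{\longrightarrow} Z \overset{\sig}{\longrightarrow} Y,
\]
in which (i) $\tilde X$ is metric, minimal and tame, (ii) $\eta$ and $Y$ are
strongly proximal, (iii) $\iota$ is almost one-to-one, (iv) $\sig$ is
isometric, and (v) $\pi=\sig\circ\iota$ is point distal and has exactly one
relatively invariant measure, for which $\iota$ is a measure theoretical
isomorphism on every fiber. The two further almost one-to-one extensions in
the original statement can therefore be omitted, even when $\pi$ is not open.
The proof rests on McMahon's pseudometrics and Baire's theorem. It uses
neither towers of extensions nor the $\tau$-topology.
\end{abstract}

\thanks{{\em 2020 Mathematics Subject Classification: 37B05}}

\maketitle

\tableofcontents

\section*{Introduction}

The purpose of this note is to give a direct proof of the structure theorem
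for tame, metric, minimal systems \cite[Theorem 5.3]{G18}, in a somewhat
sharper form; see Theorem \ref{main} and Corollary \ref{cor}. For abelian
groups the theorem is due to Huang \cite{H}, Kerr and Li \cite{KL} and Glasner
\cite{G07}, and for general groups to Glasner \cite{G18}. Recent results on
the Ellis groups of tame systems depend on it (\cite{CGK}, \cite{BZ},
\cite{HK}).

The proof in \cite{G18}, which is the only earlier proof of the full theorem
known to us, first passes to an extension $\pi$ with a relatively invariant
measure. Van der Woude's criterion then shows that $\pi$ is point distal, and
the Veech--Ellis theorem resolves it into a transfinite tower. The main effort
goes into showing that the second isometric step of this tower is trivial.
This requires the $\tau$-topology, two open shadow diagrams, and a study of
semiopen maps and of generic measures on a fiber.

We keep the first reduction, but build no tower. The relatively invariant
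measure defines an isometric factor $Z$ by an explicit formula. If the map
onto $Z$ is not almost one-to-one, a finite induction produces elements
$\ga_n\in\Ga$ which make each of $n$ prescribed small sets meet two fixed,
separated open sets. By Baire's theorem no subsequence of $(\ga_n)$ converges
pointwise, so the system is not tame. This argument (Lemmas \ref{cont} and
\ref{move} and Proposition \ref{key}) replaces all the tools listed above.
Point distality comes out as a consequence.

Several ingredients are borrowed. The pseudometrics of Section \ref{iso-sec},
and the way they are used in Lemma \ref{move}, are McMahon's \cite{M}; see
\cite{VW} for an exposition. The second step of Proposition \ref{key} is a
variant of a theorem of McMahon and Wu \cite{MW} on orbit closures of products
of open subsets of a fiber. Its third step is a familiar argument from the
theory of pointwise compact sets of functions (cf.\ \cite{BFT}). The plan of
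contradicting tameness by means of large fibers over the equicontinuous factor
goes back to \cite{H} and \cite{KL}. Liu, Xu and Zhang \cite{LXZ} carried it
out for systems which are incontractible, or which have an invariant measure
and satisfy the local Bronstein condition. Finally, the reduction in
Proposition \ref{standard} comes from \cite{G75}, Lemma \ref{meas} from
\cite{G06}, and the use of an idempotent in Theorem \ref{RIM} from \cite{G18}.
What is new is the direct passage from McMahon's factor to the almost
one-to-one property, over an arbitrary base and with no openness or Bronstein
assumption. We prove all the borrowed statements that we use, so that only
textbook facts are quoted.

\medskip

Throughout, $\Ga$ is an abstract group, and a {\em system} is a compact metric
space $X$ on which $\Ga$ acts by homeomorphisms. The pointwise closure of
these homeomorphisms in $X^X$ is the {\em enveloping semigroup} $E(X)$. As in
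\cite{G18}, we call $X$ {\em tame} when $E(X)$ is a Fr\'echet space: a point
in the closure of a subset is always the limit of a sequence from that subset.
A compact Hausdorff Fr\'echet space is sequentially compact. Hence a tame
system has the following three properties, and we use no others.
\begin{enumerate}
\item[(T1)] Every sequence in $\Ga$ has a subsequence which converges
pointwise on $X$.
\item[(T2)] Every $p\in E(X)$ is the pointwise limit of a sequence in $\Ga$,
and so is a Borel map.
\item[(T3)] Every sequentially continuous map defined on $E(X)$ is continuous.
\end{enumerate}

\section{A review of the notions involved}\label{rev-sec}

A system is {\em minimal} if all its orbits are dense. An invariant upper
semicontinuous real function on a minimal system is constant, because the set
where it attains its maximum is nonempty, closed and invariant.

We write $\Mf(X)$ for the system of Borel probability measures on $X$, with
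the weak$^*$ topology, and $\phi\mu$ for the image of a measure $\mu$ under a
Borel map $\phi$. For closed $C\subset X$ the function $\mu\mapsto\mu(C)$ is
upper semicontinuous. A continuous surjection $X\to Y$ induces a surjection
$\Mf(X)\to\Mf(Y)$.

Let $\pi:X\to Y$ be an {\em extension} of minimal systems, that is, a
continuous equivariant surjection, and put
$R_\pi=\{(x,x'):\pi(x)=\pi(x')\}$. The extension is called
\begin{itemize}
\item {\em almost one-to-one} if the points $x$ with
$\pi^{-1}(\pi(x))=\{x\}$ form a dense $G_\del$ set;
\item {\em point distal} if some $x_0\in X$ is proximal to no other point of
its fiber, a pair being {\em proximal} when its orbit closure meets the
diagonal;
\item {\em isometric} if there is a continuous invariant function $d$ on
$R_\pi$ which is a metric on each fiber;
\item {\em strongly proximal} if every probability measure carried by a fiber
has a point mass in its orbit closure;
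\item a {\em RIM extension} if it has a {\em section} (or relatively invariant
measure), that is, a continuous equivariant map $y\mapsto\nu_y$ from $Y$ to
$\Mf(X)$ with $\pi\nu_y=\del_y$ for all $y$.
\end{itemize}
A minimal system is {\em strongly proximal} if its map onto the one point
system is. In an isometric extension the invariant sets $\{d<r\}$ form, by
compactness, a base of neighborhoods of the diagonal in $R_\pi$. So it is an
equicontinuous extension in the sense of \cite{G18}.

We shall quote the following classical facts.
\begin{enumerate}
\item[(F1)] (Ellis; \cite[Chapter 6]{Au}.) Each point of a minimal system $X$
is fixed by a {\em minimal idempotent}, an element $v=v^2$ of a minimal left
ideal of $E(X)$. If a minimal idempotent fixes $x$ and $x'$, then the orbit
closure of $(x,x')$ is minimal.
\item[(F2)] (Krein--Milman, Milman, Bauer; \cite[Section 1]{Ph}.) A nonempty
compact convex set $Q\subset\Mf(X)$ has extreme points. They belong to every
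closed set whose closed convex hull is $Q$. The only probability measure on
$Q$ whose barycenter is a given extreme point $e$ is $\del_e$.
\item[(F3)] (Lusin--Souslin; \cite[Section 15.A]{Ke}.) If a continuous map
between compact metric spaces is injective on a Borel set $F$, then it
restricts to a Borel isomorphism of $F$ onto a Borel set.
\end{enumerate}

\section{On the isometric factor defined by a section}\label{iso-sec}

In this section and the next, $\pi:X\to Y$ is a RIM extension of minimal
systems with section $y\mapsto\nu_y$. Tameness is not assumed.

Let $n\ge1$ and let $W\subset X\times X^n$ be closed and invariant under the
diagonal action. Put $W[x]=\{\xi\in X^n:(x,\xi)\in W\}$ and
\[
d_W(x,x')=\nu_{\pi(x)}^n\bigl(W[x]\,\triangle\,W[x']\bigr),
\qquad (x,x')\in R_\pi,
\]
where $\nu_y^n$ is the $n$-fold product measure. The function $d_W$ is
invariant, and it is a pseudometric on each fiber.

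\begin{lem}[McMahon \cite{M}]\label{cont}
The function $d_W$ is continuous on $R_\pi$.
\end{lem}

\begin{proof}
The function
$x\mapsto\nu^n_{\pi(x)}(W[x])=(\del_x\times\nu^n_{\pi(x)})(W)$
is upper semicontinuous, since $W$ is closed. It is also invariant, hence
equal to a constant $c$. The functions
\[
a(x,x')=\nu^n_{\pi(x)}\bigl(W[x]\cap W[x']\bigr),\qquad
b(x,x')=\nu^n_{\pi(x)}\bigl(W[x]\cup W[x']\bigr)
\]
are upper semicontinuous on $R_\pi$ for the same reason: each is the measure
of a fixed closed set under $\del_x\times\del_{x'}\times\nu^n_{\pi(x)}$. As
$a+b=2c$, both are continuous, and so is $d_W=b-a$.
\end{proof}

Since $C(R_\pi)$ is separable, the family of all the functions $d_W$, for all
$n$ and $W$, contains a uniformly dense sequence $d_1,d_2,\dots$. Put
$d=\sum_k 2^{-k}d_k$. The zero set of $d$ is a closed invariant equivalence
relation contained in $R_\pi$. Let $Z$ be the quotient of $X$ by this
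relation. We obtain extensions of minimal systems
\begin{equation}\label{factor}
X\overset{\iota}{\longrightarrow}Z\overset{\sig}{\longrightarrow}Y,
\qquad \pi=\sig\circ\iota,
\end{equation}
such that
\begin{equation}\label{zero}
\iota(x)=\iota(x')\quad\Longrightarrow\quad d_W(x,x')=0
\ \text{ for all $n$ and $W$.}
\end{equation}
By the triangle inequality $d$ factors through the quotient map
$\iota\times\iota:R_\pi\to R_\sig$. The resulting function on $R_\sig$ is
continuous, invariant and a metric on each fiber. Thus {\em $\sig$ is
isometric}.

\medskip

We also recall why an isometric extension $\sig:Z\to Y$ of minimal systems has
at most one section (see \cite{G75}). If $z,z'\in\sig^{-1}(y)$, then by
minimality some $p\in E(Z)$ sends $z$ to $z'$. This $p$ maps the compact
metric space $(\sig^{-1}(y),d)$ isometrically into itself, hence onto itself.
So the fiber is a homogeneous space of its compact group of isometries. Its
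{\em Haar measure} $\la_y$ is the probability measure invariant under this
group, and it has full support. The next proof is Christensen's argument for
uniformly distributed measures \cite{Ch}.

\begin{lem}\label{Haar}
If $y\mapsto\ka_y$ is a section for $\sig$, then $\ka_y=\la_y$ for every $y$.
\end{lem}

\begin{proof}
Fix $y$ and $r>0$, and let $h=\max(r-d,0)$. The function
$z\mapsto\int h(z,z')\,d\ka_{\sig(z)}(z')$ is continuous and invariant on $Z$,
hence constant. The function $z'\mapsto\int h(z,z')\,d\la_y(z)$ is a positive
constant on $\sig^{-1}(y)$, by homogeneity. By Fubini's theorem the two
constants have the same value $c$. For $f\in C(Z)$ we get
\begin{align*}
\Bigl|\int f\,d\la_y-\int f\,d\ka_y\Bigr|
&=\frac1c\,\Bigl|\iint\bigl(f(z)-f(z')\bigr)h(z,z')\,d\la_y(z)\,d\ka_y(z')\Bigr|\\
&\le\sup\{|f(z)-f(z')|:d(z,z')<r\}.
\end{align*}
Now let $r\to0$.
\end{proof}

\section{A key proposition on divergent sequences}\label{key-sec}

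We keep the factorization (\ref{factor}) and write $S_y=\supp\nu_y$. Thus
$S_y\subset\pi^{-1}(y)$ and $\ga S_y=S_{\ga y}$. The following lemma moves a
point close to any other point of its $\iota$-fiber, while keeping finitely
many intersections nonempty.

\begin{lem}\label{move}
Let $x\in\pi^{-1}(y)$ and let $V\subset X$ be open, with
$\iota(x)\in\iota(V)$. For $1\le j\le n$ let $A_j$ be a nonempty relatively
open subset of $S_y$, and let $O_j\supset A_j$ be open in $X$. Then there is
$g\in\Ga$ such that $gx\in V$ and $gA_j$ meets $O_j$ for every $j$.
\end{lem}

\begin{proof}
Pick $x'\in V$ with $\iota(x')=\iota(x)$. Let $A=A_1\times\dots\times A_n$ and
let $W$ be the closure of $\Ga(\{x\}\times A)$ in $X\times X^n$. Then
$A\subset W[x]$ and $\nu_y^n(A)>0$. By (\ref{zero}) there is a point
$\xi\in A\cap W[x']$. The open set $V\times O_1\times\dots\times O_n$ contains
the point $(x',\xi)$ of $W$, so it meets $g(\{x\}\times A)$ for some
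$g\in\Ga$.
\end{proof}

\begin{prop}\label{key}
If $\iota$ is not almost one-to-one, then some sequence in $\Ga$ has no
subsequence which converges pointwise on $X$.
\end{prop}

\begin{proof}
1.\ {\em There are nonempty open sets $U,V\subset X$ with disjoint closures
such that $\iota(U)\subset\iota(V)$.}

The set of points $x$ with $\iota^{-1}(\iota(x))\ne\{x\}$ is the union of the
closed sets $C\cap\iota^{-1}(\iota(D))$, where $(C,D)$ runs over the disjoint
pairs of closures of members of a countable base for $X$. If all these sets
had empty interior, $\iota$ would be almost one-to-one, by Baire's theorem. So
one of them has a nonempty interior $U$. For $V$ take an open neighborhood of
$D$ whose closure misses $C$.

\medskip

By minimality we can fix $y\in Y$ such that $B=S_y\cap U$ is nonempty. Let
$B_1,B_2,\dots$ be nonempty relatively open subsets of $B$, not necessarily
distinct, which form a base for $B$.

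\medskip

2.\ {\em For every $n$ there is $\ga_n\in\Ga$ such that each of
$\ga_nB_1,\dots,\ga_nB_n$ meets both $U$ and $V$.}

We show, by induction on $k=0,1,\dots,n$, that some $\ga\in\Ga$ satisfies
\begin{equation}\label{ind}
\ga B_i\cap U\ne\emptyset\quad(1\le i\le n),\qquad
\ga B_i\cap V\ne\emptyset\quad(1\le i\le k).
\end{equation}
For $k=0$ take the identity. Suppose that (\ref{ind}) holds with $k<n$, and
pick $x\in\ga B_{k+1}\cap U$. Then $\pi(x)=\ga y$ and $\iota(x)\in\iota(V)$.
The $n+k$ intersections in (\ref{ind}) are nonempty relatively open subsets of
$S_{\ga y}$. Apply Lemma \ref{move} over the point $\ga y$, with these
intersections as the sets $A_j$, and with $O_j=U$ for the first $n$ of them
and $O_j=V$ for the others. For the resulting $g$, the element $g\ga$ still
satisfies (\ref{ind}), and in addition $gx\in g\ga B_{k+1}\cap V$. This
completes the induction.

\medskip

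3.\ {\em No subsequence of $(\ga_n)$ converges pointwise.}

Let $I\subset\N$ be infinite. For $m\in\N$ and $O\in\{U,V\}$, the set
\[
\{x\in B:\ga_nx\in O\ \text{ for some $n\in I$ with $n\ge m$}\}
\]
is open in $B$. By step 2 it meets every $B_i$, so it is dense in $B$. Since
$B$ is locally compact, these countably many sets have a common point $x$. The
sequence $(\ga_nx)_{n\in I}$ visits each of $U$ and $V$ infinitely often, and
therefore diverges.
\end{proof}

\section{Some consequences of tameness}\label{tame-sec}

\begin{lem}[\cite{G06}]\label{meas}
Let $X$ be tame.
\begin{enumerate}
\item For each $\mu\in\Mf(X)$ the map $p\mapsto p\mu$ from $E(X)$ to $\Mf(X)$
is continuous.
\item Every closed invariant set $\tilde X\subset X\times\Mf(X)$ which
projects onto $X$ is a tame system.
\end{enumerate}
\end{lem}

\begin{proof}
1.\ The image measure $p\mu$ is defined, by (T2). It is sequentially
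continuous in $p$ by dominated convergence, hence continuous by (T3).

2.\ Assign to $p\in E(X)$ the map $(x,\mu)\mapsto(px,p\mu)$, regarded as a
point of $(X\times\Mf(X))^{\tilde X}$. This assignment is injective, and it is
continuous by part 1. It is therefore a homeomorphism of $E(X)$ onto the
closure of the image of $\Ga$, which is $E(\tilde X)$.
\end{proof}

In the next theorem no proximality assumption is made on $Y$, and $\pi$ need
not be open.

\begin{thm}\label{RIM}
Let $\pi:X\to Y$ be a RIM extension of minimal systems, with $X$ tame.
\begin{enumerate}
\item We have $\pi=\sig\circ\iota$, where $\iota:X\to Z$ is almost one-to-one
and $\sig:Z\to Y$ is isometric. The extension $\pi$ is point distal.
\item The section $y\mapsto\nu_y$ is unique. For every $y\in Y$ we have
$\iota\nu_y=\la_y$, and
$\iota:(\pi^{-1}(y),\nu_y)\to(\sig^{-1}(y),\la_y)$ is a measure theoretical
isomorphism.
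\end{enumerate}
\end{thm}

\begin{proof}
1.\ Choose a section and form the factorization (\ref{factor}). By (T1) and
Proposition \ref{key}, $\iota$ is almost one-to-one. Fix $x_0\in X$ with
$\iota^{-1}(\iota(x_0))=\{x_0\}$. If $(x_0,x)\in R_\pi$ is proximal, then
$d(x_0,x)=0$, because $d$ is continuous, invariant and zero on the diagonal.
Hence $x=x_0$, and $\pi$ is point distal.

\medskip

2.\ Fix $y\in Y$. By (F1) there is a minimal idempotent $v\in E(X)$ which
fixes a point of $\pi^{-1}(y)$. The set $F=\{x\in X:vx=x\}$ is Borel, by (T2).

The map $\iota$ is injective on $F$. Indeed, if $x,x'\in F$ and
$\iota(x)=\iota(x')$, then the orbit closure of $(x,x')$ is a minimal subset
of $R_\iota$. It projects onto $X$, so it contains $(x_0,x_0)$, and hence it
is the diagonal. By (F3), $\iota(F)$ is Borel and the inverse map
$s:\iota(F)\to F$ is Borel.

Now let $\nu$ be {\em any} section for $\pi$. If $\ga_i\to v$, then
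$\ga_iy\to y$, and Lemma \ref{meas} gives
\[
v\nu_y=\lim\ga_i\nu_y=\lim\nu_{\ga_iy}=\nu_y .
\]
As $v^2=v$, we have $v^{-1}(F)=X$, whence $\nu_y(F)=1$. Moreover $\iota\nu$ is
a section for $\sig$, so $\iota\nu_y=\la_y$ by Lemma \ref{Haar}. Thus $\iota$
is a measure theoretical isomorphism with inverse $s$, and $\nu_y=s\la_y$.
The right hand side is the same for every section, which proves uniqueness.
\end{proof}

\section{The structure theorem}\label{main-sec}

It remains to produce a RIM extension.

\begin{prop}[Glasner \cite{G75}]\label{standard}
For every minimal system $X$ there are a minimal strongly proximal system
$Y\subset\Mf(X)$ and a minimal set $\tilde X\subset X\times Y$ such that the
projection $\eta:\tilde X\to X$ is strongly proximal and the projection
$\pi:\tilde X\to Y$ is a RIM extension.
\end{prop}

\begin{proof}
1.\ By Zorn's lemma choose $Q$ minimal among the nonempty compact convex
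invariant subsets of $\Mf(X)$. Let $Y$ be the closure of its set of extreme
points. Every nonempty closed invariant subset of $Q$ has closed convex hull
$Q$, so by (F2) it contains $Y$. In particular $Y$ is minimal. Also, if
$m\in\Mf(Y)$ has barycenter $q\in Q$, then some sequence $\ga_nq$ tends to an
extreme point $e$. Every limit point of $(\ga_nm)$ has barycenter $e$, so
$\ga_nm\to\del_e$. Hence $Y$ is strongly proximal.

\medskip

2.\ Let $\tilde X$ be any minimal subset of $X\times Y$. Both projections are
onto. A probability measure on a fiber of $\eta$ has the form
$\del_x\times m$ with $m\in\Mf(Y)$, so $\eta$ is strongly proximal by step 1.

\medskip

3.\ Each $y\in Y$ is a measure on $X$, and $\nu_y=y\times\del_y$ defines a
continuous equivariant map from $Y$ to $\Mf(X\times Y)$. It is a section for
$\pi$ if $\nu_y(\tilde X)=1$ for all $y$. This condition is closed and
invariant, so it suffices to verify it at one point.

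Take $y\in Y$ and $\rho\in\Mf(\tilde X)$ with $\eta\rho=y$. By step 1 there
are $\ga_n\in\Ga$ and $y'\in Y$ with
$\ga_n\bigl(\frac12\del_y+\frac12\pi\rho\bigr)\to\del_{y'}$. This forces
$\ga_ny\to y'$ and $\ga_n\pi\rho\to\del_{y'}$. A limit point of $(\ga_n\rho)$
in $\Mf(\tilde X)$ then has marginals $y'$ and $\del_{y'}$, so it equals
$\nu_{y'}$.
\end{proof}

The following is \cite[Theorem 5.3]{G18}, with the last sentence added.

\begin{thm}\label{main}
Every tame, metric, minimal system $(X,\Ga)$, for an arbitrary group $\Ga$,
fits into a commutative diagram of minimal systems
\begin{equation}\label{diagram}
\xymatrix{
X & \tilde X \ar[l]_{\eta} \ar[dd]_{\pi} & X^* \ar[l]_{\tet^*} \ar[d]^{\iota}\\
  & & Z \ar[d]^{\sig}\\
  & Y & Y^* \ar[l]^{\tet}
}
\end{equation}
with the following properties.
\begin{enumerate}
\item The system $\tilde X$ is metric and tame.
\item The extension $\eta$ and the system $Y$ are strongly proximal.
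\item The extension $\pi$ is point distal and has exactly one section,
$y\mapsto\nu_y$.
\item Each of $\tet$, $\tet^*$, $\iota$ is almost one-to-one, and $\sig$ is
isometric.
\item The extension $\pi^*=\sig\circ\iota$ has exactly one section,
$y^*\mapsto\nu^*_{y^*}$. For every $y^*\in Y^*$ we have
$\tet^*\nu^*_{y^*}=\nu_{\tet(y^*)}$, and $\iota$ is a measure theoretical
isomorphism of $((\pi^*)^{-1}(y^*),\nu^*_{y^*})$ onto the fiber
$\sig^{-1}(y^*)$ with its Haar measure $\la_{y^*}$.
\end{enumerate}
One can always take $X^*=\tilde X$ and $Y^*=Y$, with $\tet$ and $\tet^*$ the
identity maps.
\end{thm}

\begin{proof}
Take $\tilde X$, $Y$, $\eta$ and $\pi$ from Proposition \ref{standard}. Then
(2) holds, and (1) follows from Lemma \ref{meas}. Let $\tet$ and $\tet^*$ be
the identity maps, so that $\pi^*=\pi$. Theorem \ref{RIM}, applied to
$\pi:\tilde X\to Y$, gives (3), (4) and (5).
\end{proof}

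\begin{cor}[{\cite[Corollary 5.4]{G18}}]\label{cor}
Suppose that the tame minimal system $X$ has an invariant probability measure
$\mu$, as it does whenever $\Ga$ is amenable. Then $X$ is an almost one-to-one
extension of an equicontinuous system $Z$, the measure $\mu$ is unique, and
the factor map is a measure theoretical isomorphism of $(X,\mu)$ onto $Z$ with
its Haar measure.
\end{cor}

\begin{proof}
Apply Theorem \ref{RIM} with $Y$ a single point.
\end{proof}

\begin{rmk}
In \cite[Corollary 5.4]{G18} the maps $\tet$ and $\tet^*$ are removed under
the assumption that $\pi$ is open. Li and Rong \cite{LR} later constructed
null, hence tame, minimal systems which are non-open RIM extensions of
strongly proximal systems. So that assumption is a real restriction.
\end{rmk}

\begin{rmk}
Openness of $\pi^*$ is not part of the statement of \cite[Theorem 5.3]{G18},
but the square used in its proof, the O-shadow diagram, has this property.
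Our conclusions lift to that square. There $\tet$ and $\tet^*$ are almost
one-to-one, $X^*$ is a minimal subset of
$\{(x,y^*)\in\tilde X\times Y^*:\pi(x)=\tet(y^*)\}$, and $\tet^*$, $\pi^*$ are
the projections. The measure $\nu_{\tet(y^*)}\times\del_{y^*}$ is carried by
$X^*$ when $y^*$ is alone in its $\tet$-fiber, hence for all $y^*$. This gives
a section for $\pi^*$. With $\iota:\tilde X\to Z$ as in Theorem \ref{RIM}, the
map $\iota\times\mathrm{id}$ is almost one-to-one on $X^*$, and $d$ makes its
image an isometric extension of $Y^*$.

To get (5), fix $y^*$, and let $v\in E(\tilde X)$ be the image of a minimal
idempotent of $E(X^*)$ which fixes a point over $y^*$. Then $v$ is a minimal
idempotent, and there is a net $\ga_i\to v$ with $\ga_iy^*\to y^*$. For any
section $\nu^*$ of $\pi^*$, Lemma \ref{meas} shows that $v$ preserves
$\tet^*\nu^*_{y^*}$. So $\nu^*_{y^*}$ is carried by
$\{x:vx=x\}\times\{y^*\}$, where $\iota\times\mathrm{id}$ is injective. Lemma
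\ref{Haar} and (F3) now give the isomorphism and the uniqueness, as in Theorem
\ref{RIM}.
\end{rmk}

\begin{thebibliography}{LXZ}

\bibitem[Au]{Au}
J. Auslander, {\em Minimal flows and their extensions}, North-Holland
Mathematics Studies 153, North-Holland, Amsterdam, 1988.

\bibitem[BZ]{BZ}
G. Basso and A. Zucker, {\em Topological groups with tractable minimal
dynamics}, arXiv:2412.05659.

\bibitem[BFT]{BFT}
J. Bourgain, D. H. Fremlin and M. Talagrand, {\em Pointwise compact sets of
Baire-measurable functions}, Amer. J. Math. {\bf 100} (1978), 845--886.

\bibitem[CGK]{CGK}
A. Chernikov, K. Gannon and K. Krupi\'nski, {\em Definable convolution and
idempotent Keisler measures III. Generic stability, generic transitivity, and
revised Newelski's conjecture}, arXiv:2406.00912.

\bibitem[Ch]{Ch}
J. P. R. Christensen, {\em On some measures analogous to Haar measure}, Math.
Scand. {\bf 26} (1970), 103--106.

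\bibitem[G75]{G75}
S. Glasner, {\em Relatively invariant measures}, Pacific J. Math. {\bf 58}
(1975), 393--410.

\bibitem[G06]{G06}
E. Glasner, {\em On tame dynamical systems}, Colloq. Math. {\bf 105} (2006),
283--295.

\bibitem[G07]{G07}
E. Glasner, {\em The structure of tame minimal dynamical systems}, Ergodic
Theory Dynam. Systems {\bf 27} (2007), 1819--1837.

\bibitem[G18]{G18}
E. Glasner, {\em The structure of tame minimal dynamical systems for general
groups}, Invent. Math. {\bf 211} (2018), 213--244; arXiv:1707.00150.

\bibitem[HK]{HK}
D. M. Hoffmann and K. Krupi\'nski, {\em On tame amenable flows and generalized
Newelski's conjecture}, arXiv:2610.33830.

\bibitem[H]{H}
W. Huang, {\em Tame systems and scrambled pairs under an abelian group
action}, Ergodic Theory Dynam. Systems {\bf 26} (2006), 1549--1567.

\bibitem[Ke]{Ke}
A. S. Kechris, {\em Classical descriptive set theory}, Graduate Texts in
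Mathematics 156, Springer, New York, 1995.

\bibitem[KL]{KL}
D. Kerr and H. Li, {\em Independence in topological and $C^*$-dynamics}, Math.
Ann. {\bf 338} (2007), 869--926.

\bibitem[LR]{LR}
H. Li and Z. Rong, {\em Null actions and RIM non-open extensions of strongly
proximal actions}, arXiv:1807.00423.

\bibitem[LXZ]{LXZ}
C. Liu, L. Xu and S. Zhang, {\em Independence and mean sensitivity in minimal
systems under group actions}, arXiv:2501.15622.

\bibitem[M]{M}
D. C. McMahon, {\em Relativized weak disjointness and relatively invariant
measures}, Trans. Amer. Math. Soc. {\bf 236} (1978), 225--237.

\bibitem[MW]{MW}
D. C. McMahon and T.-S. Wu, {\em Homomorphisms of minimal flows and
generalizations of weak mixing}, Pacific J. Math. {\bf 104} (1983), no.~2.

\bibitem[Ph]{Ph}
R. R. Phelps, {\em Lectures on Choquet's theorem}, second edition, Lecture
Notes in Mathematics 1757, Springer, Berlin, 2001.

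\bibitem[VW]{VW}
J. de Vries and J. van der Woude, {\em Invariant measures and the
equicontinuous structure relation II: the relative case}, Rend. Circ. Mat.
Palermo (2) Suppl. {\bf 6} (1984), 291--306.

\end{thebibliography}

\end{document}
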